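# Rieffel deformation of quantum groups along arbitrary locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasprzak deformed a quantum group with an action of an abelian group into a braided quantum group. We treat arbitrary locally compact groups and arbitrary measurable dual 2-cocycles. We find a necessary and sufficient condition for the deformed multiplicative unitary to be a multiplier of the deformed algebra, and we show that this condition yields a braided C\*-quantum group. For totally disconnected groups, the condition holds for all actions exactly when the cocycle is regular. For the non-regular Jordanian cocycle it becomes a condition on invariant states, which Minkowski space satisfies and the cylinder $\mathbb R\times\mathbb T$ does not. Finally, we prove the two-sided multiplier property expected by Kasprzak for all classical groups, their duals, and all compact and discrete quantum groups.

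## 1. Introduction

### 1.1. Known results

Let an abelian group $\Gamma$ act by automorphisms on a quantum group $(A,\Delta)$ with multiplicative unitary $W$, and let $\Psi$ be a continuous bicharacter on $\hat\Gamma$. Kasprzak [K] made the Rieffel deformation $A^\Psi$ into a braided quantum group. He also proved that the slices of $W^\Psi=\Psi W\Psi^*$ span $A^\Psi$ [K, Theorem 4.8].

He had no pentagon equation for $W^\Psi$. His bicharacter identity [K, Theorem 4.9] is conditional on $W^\Psi\in M(\mathcal K\otimes A^\Psi)$. He expected, but could not prove, that
$$W^\Psi\in M(\hat A^\Phi\otimes A^\Psi),\qquad \Phi=\Psi_{21}. \tag{1.1}$$

The strongest later C\*-algebraic results that I know all assume regularity.

* Roy [R], building on Meyer–Roy–Woronowicz [MRW], constructs a braided C\*-quantum group from a manageable braided multiplicative unitary over a *regular* quantum group.
* Bücher and Roy [BR] instead impose regularity conditions on the braiding and on the unitary.
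* Neshveyev and Tuset [NT], extending [BNS], deform C\*-algebras by arbitrary dual cocycles. Their main structural results require the cocycle to be *regular*.

Algebraic twisting over compact abelian groups is treated in [HN], and the von Neumann algebraic theory of twisted and braided products in [DK1, DK2].

Regularity excludes a basic nonabelian example, the Jordanian cocycle on the $ax+b$ group [S, BGNT]. The corresponding twisted quantum group is the Baaj–Skandalis quantum $ax+b$ group [BGNT], which is not regular [BSV].

### 1.2. Setting

Groups are second countable and Hilbert spaces are separable. We write $[X]$ for the closed linear span of $X$, and $\mathcal B$ and $\mathcal K$ for the bounded and compact operators. A vector $\xi\in H'$ is regarded as an operator $\mathbb C\to H'$. For $X\subset\mathcal B(H'\otimes H)$, put
$$\operatorname{sl}X=[(\xi^*\otimes1)x(\xi'\otimes1):x\in X,\ \xi,\xi'\in H']\subset\mathcal B(H).$$

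Let $\Gamma$ be a locally compact group, with left and right regular representations $\lambda,\rho$ on $L=L^2(\Gamma)$. Let $\hat\Delta(\lambda_g)=\lambda_g\otimes\lambda_g$. A *dual cocycle* is a unitary $\Omega\in\lambda(\Gamma)''\bar\otimes\lambda(\Gamma)''$ such that
$$(\Omega\otimes1)(\hat\Delta\otimes\mathrm{id})(\Omega)=(1\otimes\Omega)(\mathrm{id}\otimes\hat\Delta)(\Omega).$$
Its flip $\Omega_{21}$ is again a dual cocycle.

A *$\Gamma$-space* is a Hilbert space $H$ with a unitary representation $u$ contained in a multiple of $\lambda$. The cocycle acts on the tensor product of any two $\Gamma$-spaces. On $L\otimes H=L^2(\Gamma,H)$ define
$$(U\zeta)(g)=u_g\zeta(g),\qquad Y=\Omega U,\qquad \eta(x)=Y(1\otimes x)Y^*\quad(x\in\mathcal B(H)).$$
We write $Y_H$ when the space needs to be specified.

Let $D\subset\mathcal B(H)$ be a nondegenerate C\*-algebra on which $\operatorname{Ad}u$ is a continuous action. Its deformation is
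$$D_\Omega=\operatorname{sl}\eta(D).$$
Describing a deformation by slices follows [BNS, NT]. A priori $D_\Omega$ is only a self-adjoint subspace.

**Definition.** The algebra $D$ is *tame* if
$$\eta(d)(\xi\otimes1)\in[L\otimes\mathcal B(H)]\qquad(d\in D,\ \xi\in L).$$
Equivalently, $\|((1-k_n)\otimes1)\eta(d)(\xi\otimes1)\|\to0$ for an approximate unit $(k_n)$ of $\mathcal K(L)$.

As in [K], a quantum group $\mathbb G=(A,\Delta)$ is given by a modular multiplicative unitary $W_0$ on $H_0\otimes H_0$ [SW]. We use the following standard facts:

* $W_0\in M(\hat A\otimes A)$, and its two families of slices span $A$ and $\hat A$;
* $\Delta(a)=W_0(a\otimes1)W_0^*$;
* $[\Delta(A)(A\otimes1)]=[\Delta(A)(1\otimes A)]=A\otimes A$.

Let $\alpha$ be a continuous action of $\Gamma$ by automorphisms of $\mathbb G$. There is a continuous action $\hat\alpha$ on $\hat A$ with $(\hat\alpha_g\otimes\alpha_g)W_0=W_0$ [K, Remarks 4.3 and 4.4].

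On $H=L^2(\Gamma,H_0)$, with $u=\lambda\otimes1$, represent $a\in A$ by the function $g\mapsto\alpha_{g^{-1}}(a)$. Represent $\hat A$ in the same way. Let $W\in\mathcal B(H\otimes H)$ be the image of $W_0$, let $\Sigma$ be the flip, and put
$$F=\Omega W\Omega^*,\qquad c=\Omega\Sigma\Omega^*,\qquad B=A_\Omega,\qquad \hat B=\hat A_{\Omega_{21}}.$$

Kasprzak lets $\gamma$ act on $\hat A$ by $\hat\alpha_{-\gamma}$, so his setting is the case $\Omega=\bar\Psi$. After a reflection of $\Gamma$ in the second leg, $F$ is his $W^\Psi$. By his slice theorem and Theorem A(1) below, $B$ and $\hat B$ are then his $A^\Psi$ and $\hat A^\Phi$.

### 1.3. Results

**Theorem A.** Let $\Gamma,\Omega,\mathbb G,\alpha$ be arbitrary.

1. The unitary $F$ satisfies the braided pentagon equation
$$F_{23}F_{12}=F_{12}\,c_{23}F_{12}c_{23}^*\,F_{23}.$$
Moreover, $\operatorname{sl}F=B$ and $\operatorname{sl}F_{21}=\hat B$.

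2. The following are equivalent:
   * (i) $A$ is tame;
   * (ii) $B$ is a C\*-algebra and $F\in M(\mathcal K(H)\otimes B)$;
   * (iii) $F\in M(\mathcal K(H)\otimes C^*(B))$.

   The same equivalence holds with $(\hat A,\Omega_{21},\hat B,F_{21})$ in place of $(A,\Omega,B,F)$.

3. Suppose that $A$ is tame. Put
$$j_1(x)=x\otimes1,\qquad j_2(x)=c(x\otimes1)c^*,\qquad \Delta_B(x)=F(x\otimes1)F^*.$$
Then $B\boxtimes B:=[j_1(B)j_2(B)]$ is a C\*-algebra, equal to $\Omega(A\otimes A)_\Omega\Omega^*$. The maps $j_1,j_2,\Delta_B$ belong to $\operatorname{Mor}(B,B\boxtimes B)$, and
$$(\Delta_B\boxtimes\mathrm{id})\Delta_B=(\mathrm{id}\boxtimes\Delta_B)\Delta_B,\qquad [\Delta_B(B)j_i(B)]=B\boxtimes B\quad(i=1,2),$$
$$(\mathrm{id}\otimes\Delta_B)F=(\mathrm{id}\otimes j_1)(F)\,(\mathrm{id}\otimes j_2)(F).$$

Regularity of a cocycle is recalled in Section 2. All dual cocycles on abelian groups and on compact groups are regular [NT, §2.4].

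**Theorem B.** If $\Omega$ is regular, then $A$ is tame for every $(\mathbb G,\alpha)$. If $\Gamma$ is totally disconnected, the converse holds, even if only compact abelian groups $\mathbb G$ are tested.

Now let $\mathbf k$ be a nondiscrete locally compact field with a nontrivial additive character $\psi$. Let $\Gamma$ be the group of maps $(a,b):x\mapsto ax+b$ of $\mathbf k$.

On a $\Gamma$-space write $d_a=u_{(a,0)}$ and $u_{(1,b)}=\psi(bP)$. The spectral measure of $P$ on $\mathbf k$ is absolutely continuous, so we may define the *Jordanian cocycle*
$$\Omega=\int d_{1+p}\otimes dP(p).$$
Up to conventions, this is the cocycle of [S, BGNT]. Put $\tau_b=\alpha_{(1,b)}$.

**Theorem C.** For the Jordanian cocycle, $B$ is always a C\*-algebra. We have $F\in M(\mathcal K(H)\otimes B)$ if and only if the following holds:

> **(M)** For every $\tau$-invariant state $\omega$ on $A$, the GNS representation satisfies $\pi_\omega\circ\tau_b=\pi_\omega$ for all $b$.

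If $\mathbf k=\mathbb R$ or $\mathbb C$, then (M) holds for every finite-dimensional real vector group, including Minkowski space. For every $\mathbf k$, condition (M) fails for an action on the abelian group $\mathbf k\times\mathbb T$.

**Theorem D.** Let $\Gamma$ be abelian and let $\Omega$ be a continuous 2-cocycle on $\hat\Gamma$. Then $F\in M(\hat B\otimes B)$ in each of the following cases:

* (a) $\mathbb G$ is a locally compact group or the dual of one;
* (b) $\mathbb G$ is a compact or a discrete quantum group;
* (c) $\Gamma$ is compact or discrete, and $\mathbb G$ is arbitrary.

Theorem A removes from [K] both the commutativity of $\Gamma$ and all restrictions on the cocycle. For this construction it replaces the regularity hypotheses of [R, BR, NT] by an exact criterion.

When the twisted base quantum group is regular, one could approach the positive statements through [R], after checking manageability. To my knowledge, the criterion, the converse in Theorem B, and Theorems C and D are new. Theorem C gives braided C\*-quantum groups over a non-regular base, and it shows that Kasprzak's multiplier hypothesis can fail for nonabelian $\Gamma$.

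Theorem D includes the Minkowski space of [K]. I do not prove (1.1) for all quantum groups and all abelian $\Gamma$ simultaneously. Manageability of $F$ is neither assumed nor proved here.

## 2. Cocycle calculus

Let $H_1,H_2$ be $\Gamma$-spaces, and number the legs of $L\otimes H_1\otimes H_2$ by $0,1,2$. A subscript such as $0,12$ means that $H_1\otimes H_2$ is treated as one $\Gamma$-space. An operator $t$ on $H_1\otimes H_2$ is *invariant* if it commutes with $u\otimes u$. For such $t$, put $t^\Omega=\Omega t\Omega^*$.

The first identity below is a form of [NT, (2.1)].

**Lemma 2.1.** We have
$$Y_{01}Y_{02}=\Omega_{12}Y_{0,12}. \tag{2.1}$$
For invariant $t$, we have
$$Y_{02}\,t_{12}\,Y_{02}^*=Y_{01}^*\,t^\Omega_{12}\,Y_{01}. \tag{2.2}$$

*Proof.* Since $U(\lambda_g\otimes1)U^*=\lambda_g\otimes u_g$, we have $U_{01}\Omega_{02}=\Omega_{01,2}U_{01}$. Hence
$$Y_{01}Y_{02}=\Omega_{01}\Omega_{01,2}U_{01}U_{02}=\Omega_{12}\Omega_{0,12}U_{0,12},$$
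which is (2.1). An invariant $t_{12}$ commutes with $Y_{0,12}$. Therefore $Y_{01}Y_{02}t_{12}=t^\Omega_{12}Y_{01}Y_{02}$, which is (2.2). ∎

Put $\mathcal R=\rho(C^*(\Gamma))$. With $U$ acting on $L\otimes L$, put
$$C_\Omega=\operatorname{sl}(U_{21}^*\Omega^*),\qquad \mathcal C=[C_\Omega\mathcal R].$$
We use the following facts from [NT, Theorem 2.1 and §2.4], which rest on work of De Commer and Vaes–Vainerman:

> $C_\Omega$ and $\mathcal C$ are C\*-algebras, and $\mathcal C$ is weakly dense in $\mathcal B(L)$.

By definition, $\Omega$ is *regular* if $\mathcal C=\mathcal K(L)$. By weak density, this is equivalent to $\mathcal C\subset\mathcal K(L)$.

**Lemma 2.2.** The closed span of the operators $y_{\zeta,\xi}=(\zeta^*\otimes1)Y_L(1\otimes\xi)$, for $\zeta,\xi\in L$, is $\mathcal C$.

*Proof.* Call this span $\mathcal Y$. We have
$$U(\rho_g\otimes1)=(\rho_g\otimes1)U(1\otimes\lambda_g^*),$$
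and $\rho_g\otimes1$ commutes with $\Omega$. Hence $y_{\zeta,\xi}\rho_g=y_{\rho_g^*\zeta,\lambda_g^*\xi}$. This is norm continuous in $g$, so $\mathcal Y=[\mathcal Y\mathcal R]$.

Let $V\in M(\mathcal K(L)\otimes\mathcal R)$ be the unitary function $g\mapsto\rho_g$. Put $\check\xi(g)=\delta_\Gamma(g)^{-1/2}\xi(g^{-1})$, where $\delta_\Gamma$ is the modular function. Then
$$U(1\otimes\xi)=U_{21}V(\check\xi\otimes1),$$
because both sides send $\varphi\in L$ to the function $(g,h)\mapsto\varphi(g)\xi(g^{-1}h)$. Since $[V(L\otimes\mathcal R)]=[L\otimes\mathcal R]$, it follows that
$$[\mathcal Y\mathcal R]=[\operatorname{sl}(\Omega U_{21})\mathcal R]=[C_\Omega^*\mathcal R]=\mathcal C.\qquad∎$$

The next argument adapts the technique of [BSV, Propositions 5.7 and 5.8].

**Lemma 2.3.** Let $D$ be as in §1.2, and put $E=[\eta(D)(L\otimes1)]$. Then
$$E=[(\mathcal C\otimes1)E]. \tag{2.3}$$
If $D$ is tame, then $E=[L\otimes D_\Omega]$. In that case $D_\Omega$ is a C\*-algebra and $\eta\in\operatorname{Mor}(D,\mathcal K(L)\otimes D_\Omega)$.

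*Proof.* For $d\in D$, the operator $t=U(1\otimes d)U^*$ on $L\otimes H$ is invariant, and $t^\Omega=\eta(d)$. Multiply (2.2) on the left by $1\otimes\xi^*\otimes1$ and on the right by $\Xi\otimes1$, where $\xi\in L$ and $\Xi\in L\otimes L$. We compare the closed spans of the two sides.

For $\Xi=\zeta\otimes\xi'$, the left side is $\eta(d')(\zeta\otimes1)$, where
$$d'=\int\overline{\xi(g)}\,\xi'(g)\,u_gdu_g^*\,dg.$$
These elements $d'$ are total in $D$, so the left sides span $E$.

On the right side, $Y_L\Xi$ runs through $L\otimes L$. The span is therefore that of the operators
$$(y_{\zeta,\xi}^*\otimes1)\,\eta(d)(\xi'\otimes1).$$
Lemma 2.2 now gives (2.3).

Suppose that $D$ is tame. Then $E\subset[(\mathcal K(L)\otimes1)E]$. Conversely, by Kaplansky's density theorem, each $k\in\mathcal K(L)$ is the strong limit of a bounded net $(c_i)$ in $\mathcal C$. For $T\in E\subset[L\otimes\mathcal B(H)]$, we have $(c_i\otimes1)T\to(k\otimes1)T$ in norm. Thus (2.3) gives
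$$E=[(\mathcal K(L)\otimes1)E]=[L\otimes D_\Omega].$$

Consequently $D_\Omega=[E^*E]=[D_\Omega^*D_\Omega]$ is a C\*-algebra. We also get $[\eta(D)(\mathcal K(L)\otimes D_\Omega)]=\mathcal K(L)\otimes D_\Omega$, so $\eta$ is a morphism. ∎

Since $[EH]=L\otimes H$, the space $D_\Omega$ acts nondegenerately on $H$, whether or not $D$ is tame.

## 3. Proof of Theorem A

The unitary $W$ is invariant. It is multiplication by the function
$$W(g,h)=(\hat\alpha_{g^{-1}}\otimes\alpha_{h^{-1}})W_0.$$
Applying $\hat\alpha_{g^{-1}h}\otimes\mathrm{id}\otimes\alpha_{k^{-1}h}$ to the pentagon equation for $W_0$ gives the pentagon equation for $W$ at the point $(g,h,k)$. Similarly, $W(h,k)=(\mathrm{id}\otimes\alpha_{k^{-1}h})W_0$ gives $\Delta(a)=W(a\otimes1)W^*$.

The slices of $W$ are spanned by the elements $\int f(g)\alpha_g((\omega\otimes\mathrm{id})W_0)\,dg$, with $f\in L^1(\Gamma)$ and $\omega$ normal. Hence $\operatorname{sl}W=A$. Likewise $\operatorname{sl}W_{21}=\hat A$.

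For $z\in\mathcal B(H^{\otimes n})$, put
$$\eta_n(z)=Y_{01}\cdots Y_{0n}\,(1\otimes z)\,(Y_{01}\cdots Y_{0n})^*.$$
By (2.2) and the definition of $\eta_n$,
$$\eta_n(W_{i,i+1})=1\otimes F_{i,i+1},\qquad \eta_n(\Sigma_{i,i+1})=1\otimes c_{i,i+1},\qquad \eta_{n+1}(z\otimes1)=\eta_n(z)\otimes1. \tag{3.1}$$

**Part 1.** Applying $\eta_3$ to
$$W_{23}W_{12}=W_{12}\Sigma_{23}W_{12}\Sigma_{23}^*W_{23}$$
gives the braided pentagon equation. Next, (2.2) reads
$$Y_{02}W_{12}Y_{02}^*=Y_{01}^*F_{12}Y_{01}. \tag{3.2}$$
Slice legs $0$ and $1$. The left side gives $\operatorname{sl}\eta(A)=B$. The right side gives $\operatorname{sl}F$, because $Y_{01}$ is a unitary acting only on the sliced legs.

**Part 2.** Assume (i). By Lemma 2.3, $B$ is a C\*-algebra and $\eta\in\operatorname{Mor}(A,\mathcal K(L)\otimes B)$. Since $W\in M(\mathcal K(H)\otimes A)$, the left side of (3.2) lies in $M(\mathcal K(L\otimes H)\otimes B)$. Conjugating by $Y_{01}$ shows that $1\otimes F$ lies there too. This proves (ii), and (ii) implies (iii).

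Assume (iii), and put $D=C^*(B)$. The right side of (3.2) lies in $M(\mathcal K(L\otimes H)\otimes D)$. Slicing leg $1$ gives
$$\eta(A)\subset M(\mathcal K(L)\otimes D).$$
For $a\in A$ and a unit vector $\xi\in L$, consider the multiplier $z=\eta(a)(\xi\xi^*\otimes1)$. Then $z^*z\in\xi\xi^*\otimes B$. Since $\mathcal K(L)\otimes D$ is a closed ideal in its multiplier algebra, $z\in\mathcal K(L)\otimes D$. Hence
$$\eta(a)(\xi\otimes1)=z(\xi\otimes1)\in[L\otimes D],$$
which proves (i).

The slice computation and the proof of Part 2 did not use the pentagon equation. They therefore apply equally to $W_{21}$ and $\Omega_{21}$. This proves the statements about $\hat B$.

**Part 3.** For a C\*-algebra $D\subset\mathcal B(H^{\otimes n})$, put $D^\sharp=\operatorname{sl}\eta_n(D)$. Call $D$ *good* if
$$[\eta_n(D)(L\otimes1)]=[L\otimes D^\sharp].$$
As in Lemma 2.3, $D^\sharp$ is then a C\*-algebra. That lemma also shows that $A$ is good, with $A^\sharp=B$. We need two rules.

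*Rule 1.* If $D_1,D_2$ are good and $D=[D_1D_2]$ is a C\*-algebra, then $D$ is good and $D^\sharp=[D_1^\sharp D_2^\sharp]$. Indeed,
$$[\eta_n(D_1)\eta_n(D_2)(L\otimes1)]=[\eta_n(D_1)(L\otimes1)D_2^\sharp]=[L\otimes D_1^\sharp D_2^\sharp].$$

*Rule 2.* Let $t$ be a product of operators $W_{i,i+1}$ and $\Sigma_{i,i+1}$ on $H^{\otimes(n+1)}$. Let $t^\sharp$ be the same product of the operators $F_{i,i+1}$ and $c_{i,i+1}$. Put
$$\phi(z)=t(z\otimes1)t^*,\qquad \phi^\sharp(z)=t^\sharp(z\otimes1)t^{\sharp*}.$$
By (3.1),
$$\eta_{n+1}\circ\phi=(\mathrm{id}\otimes\phi^\sharp)\circ\eta_n. \tag{3.3}$$
So if $D$ is good, then $\phi(D)$ is good and $\phi(D)^\sharp=\phi^\sharp(D^\sharp)$.

The choices $t=1,\Sigma,W$ give $\phi^\sharp=j_1,j_2,\Delta_B$. The two rules show that $A\otimes A$ is good and that $(A\otimes A)^\sharp=[j_1(B)j_2(B)]$. By (2.1), this algebra equals $\Omega(A\otimes A)_\Omega\Omega^*$. In the same way $A^{\otimes3}$ is good. Put $B^{\boxtimes n}=(A^{\otimes n})^\sharp$.

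The choices $t=W_{12}\Sigma_{23}$ and $t=W_{23}$ give $\phi=\Delta\otimes\mathrm{id}$ and $\phi=\mathrm{id}\otimes\Delta$. We denote the corresponding maps $\phi^\sharp$ by $\Delta_B\boxtimes\mathrm{id}$ and $\mathrm{id}\boxtimes\Delta_B$.

Each of these five maps $\phi$ satisfies $[\phi(A^{\otimes n})A^{\otimes(n+1)}]=A^{\otimes(n+1)}$. By Rule 1, $\phi^\sharp\in\operatorname{Mor}(B^{\boxtimes n},B^{\boxtimes(n+1)})$. Rule 1 also turns the cancellation laws for $\Delta$ into those for $\Delta_B$.

By (3.3), any identity on $A$ between composites of maps $\phi$ gives the same identity on $B$ between the maps $\phi^\sharp$. Thus $\Delta_B\boxtimes\mathrm{id}$ and $\mathrm{id}\boxtimes\Delta_B$ act on the factors as their names indicate, and $\Delta_B$ is coassociative.

Finally, the braided pentagon equation gives
$$(\mathrm{id}\otimes\Delta_B)F=F_{23}F_{12}F_{23}^*=F_{12}\,c_{23}F_{12}c_{23}^*,$$
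which is the bicharacter identity. ∎

## 4. Proof of Theorem B

If $\mathcal C=\mathcal K(L)$, then (2.3) shows that every $A$ is tame.

For the converse, let $\Gamma$ be totally disconnected. Choose compact open subgroups $\Gamma_n$ forming a neighbourhood basis of the identity. Put
$$X=\bigsqcup_n\Gamma/\Gamma_n,\qquad G=\{\pm1\}^X.$$
The group $\Gamma$ acts continuously on the compact abelian group $G$ by permuting coordinates. Suppose that $A=C(G)$ is tame.

Here $H_0=L^2(G)$, and it carries the Koopman representation $v$. Multiplication by $g\mapsto v_g$, followed by the flip, identifies $H$ with $H_0\otimes L$. Under this identification $u=v\otimes\lambda$, and $a\in A$ acts as $a\otimes1$.

The coordinate functions $e_x$, for $x\in\Gamma/\Gamma_n$, are orthonormal. They span an invariant subspace $H_n\subset H_0$. As a representation, $H_n\cong\ell^2(\Gamma/\Gamma_n)$ is the subspace of right $\Gamma_n$-invariant vectors in $L$. In particular, $H_n$ is a $\Gamma$-space.

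Let $\mathbf 1\in H_0$ be the constant function. The map $\mathbf 1^*\otimes1:H_0\otimes L\to L$ is an intertwiner, so
$$(1\otimes\mathbf 1^*\otimes1)\,\eta(e_x)=Y_{02}\,(1\otimes e_x^*\otimes1)\,Y_{0,12}^*.$$
On the right side, $e_x$ is regarded as a vector. On $L\otimes H_n\otimes L$, formula (2.1) gives $Y_{0,12}^*=Y_{02}^*Y_{01}^*\Omega_{12}$. On this subspace the displayed operator therefore equals
$$(1\otimes e_x^*\otimes1)\,Y_{01}^*\,\Omega_{12}.$$

Multiply on the right by $\zeta\otimes\Omega^*$, where $\zeta\in L$. The result is $T\otimes1$, with
$$T=(1\otimes e_x^*)Y_{H_n}^*(\zeta\otimes1):H_n\to L.$$
Tameness gives $\|(1-k_m)T\|\to0$, so $T$ is compact.

Regard $H_n$ as a subspace of $L$, with orthogonal projection $p_n$. Then $y_{\zeta,e_x}^*=Tp_n$ is compact. The vectors $e_x$, for $x\in X$, are total in $L$. Lemma 2.2 now gives $\mathcal C\subset\mathcal K(L)$, so $\Omega$ is regular. ∎

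## 5. Proof of Theorem C

We have $d_af(P)d_a^*=f(aP)$. Using superscripts for legs, the cocycle identity follows from
$$\Omega_{23}\Omega_{1,23}=d^{(2)}_{1+P_3}\,d^{(1)}_{1+P_2+P_3}=d^{(1)}_{(1+P_2)(1+P_3)}\,d^{(2)}_{1+P_3}=\Omega_{12}\Omega_{12,3}.$$

### Step 1. Reduction to one limit

Put $\theta_a=\alpha_{(a,0)}$. Write the elements of $\Gamma$ as $(a,0)(1,b)$. In these coordinates the left Haar measure is $d^\times a\,db$. Hence
$$L=L_0\otimes L^2(\mathbf k),\qquad L_0=L^2(\mathbf k^\times).$$
The operator $d_s$ acts on $L$ as $\ell_s\otimes1$, where $(\ell_s\xi)(a)=\xi(a/s)$.

Let $Q$ be the coordinate $a$ on $L_0$. On $L_0\otimes H$, put
$$\Omega_0=\int\ell_{1+p}\otimes dP(p),\qquad \eta_0(x)=\Omega_0\,\big(a\mapsto\theta_a(x)\big)\,\Omega_0^*.$$
Then
$$\Omega_0^*f(Q)\Omega_0=f(Q(1+P)). \tag{5.1}$$
Using (5.1), the relation $\tau_{ab}\theta_a=\theta_a\tau_b$, and the fact that $\ell_s$ commutes with $\Omega_0$, we obtain
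$$\psi(bQ)\,\eta_0(x)\,\psi(-bQ)=\eta_0(\tau_bx),\qquad \ell_s\,\eta_0(x)\,\ell_s^*=\eta_0(\theta_s^{-1}x). \tag{5.2}$$

By definition, $\eta(x)$ is multiplication by the function $b\mapsto\eta_0(\tau_bx)$. By (5.2), it is the amplification of $\eta_0(x)$ conjugated by the unitary $\psi(ab)$, which acts only on $L$. Put
$$E_0=[\eta_0(A)(L_0\otimes1)].$$
It follows that $B=\operatorname{sl}\eta_0(A)=[E_0^*E_0]$, and that $A$ is tame exactly when $E_0\subset[L_0\otimes\mathcal B(H)]$.

By (5.2), the groups $\psi(bQ)$ and $\ell_s$ act on $E_0$ by left multiplication, with norm-continuous orbits. Integrating these actions makes $E_0$ a nondegenerate module over $C_0(\mathbf k)$, acting through $Q$, and over $\ell(C^*(\mathbf k^\times))$.

Since $\mathcal K(L_0)=[C_0(\mathbf k^\times)\,\ell(C^*(\mathbf k^\times))]$, we get
$$[L_0\otimes B]=[\mathcal K(L_0)E_0]=[C_0(\mathbf k^\times)E_0]\subset E_0.$$
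Therefore $B^*B\subset[E_0^*E_0]=B$, and $B$ is a C\*-algebra.

Moreover, $A$ is tame exactly when $E_0=[C_0(\mathbf k^\times)E_0]$. Since $E_0=[C_0(\mathbf k)E_0]$, this is equivalent to
$$\lim_{\varepsilon\to0}\big\|1_{|Q|\le\varepsilon}\,\eta_0(x)(\xi\otimes1)\big\|=0\qquad\big(x\in A,\ \xi\in C_c(\mathbf k^\times)\big). \tag{5.3}$$
By Theorem A, it remains to show that (5.3) is equivalent to (M).

### Step 2. (M) implies (5.3)

Suppose that (5.3) fails for some $x$ and $\xi$, and let $S=\operatorname{supp}\xi$. Then there are $\kappa>0$ and unit vectors $\Xi_n=1_{|Q|\le1/n}\Xi_n$ such that
$$\|1_S(Q)\,\eta_0(x^*)\,\Xi_n\|\ge\kappa.$$
Choose $f\in L^1(\mathbf k)$ whose transform $\hat f(q)=\int f(b)\psi(bq)\,db$ equals $1$ on $S$ and vanishes at $0$. Put
$$y=\int f(b)\,\tau_b(x^*)\,db.$$

For each $b$, we have $\psi(bQ)\Xi_n-\Xi_n\to0$. By (5.2) and dominated convergence,
$$\eta_0(y)\Xi_n-\hat f(Q)\,\eta_0(x^*)\Xi_n\to0.$$
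Hence $\liminf\|\eta_0(y)\Xi_n\|\ge\kappa$.

Let $\omega$ be a weak\* limit point of the states $\langle\Xi_n,\eta_0(\cdot)\Xi_n\rangle$. It is positive and satisfies $\omega(y^*y)\ge\kappa^2$. By (5.2), it is $\tau$-invariant. Normalize it to a state. Condition (M) then gives
$$\pi_\omega(y)=\hat f(0)\,\pi_\omega(x^*)=0,$$
a contradiction.

### Step 3. (5.3) implies (M)

Extend $\xi$ to $\mathbf k$ by $\xi(0)=0$. Multiply the operator in (5.3) on the left by $\Omega_0^*$. By (5.1), the result sends $\zeta\in H$ to the function
$$a\mapsto1_{|a(1+P)|\le\varepsilon}\;\theta_a(x)\;\xi(a(1+P))\,\zeta.$$
Pair the first leg with $h\in C_c(\mathbf k^\times)$. Since $|a|$ is bounded on $\operatorname{supp}h$, condition (5.3) gives
$$\lim_{\varepsilon\to0}\|1_{|1+P|\le\varepsilon}\,z_h\|=0,\qquad\text{where}\quad z_h=\int\overline{h(a)}\,\theta_a(x)\,\xi(a(1+P))\,d^\times a.$$

The function $a\mapsto\theta_a(x)\xi(a(1+P))$ is norm continuous. So $x\,\xi(1+P)$ is a norm limit of operators $z_h$, and it has the same property.

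Choose $g_n\in C_c(\mathbf k)$ with $0\le g_n\le1$, $g_n(0)=1$, and supports shrinking to $0$. Then
$$\|g_n(1+P)\,x\,\xi(1+P)\|\to0. \tag{5.4}$$
These operators belong to $A\rtimes_\tau\mathbf k$. That crossed product acts faithfully on $H$, because $\mathbf k$ is abelian and, in the coordinates $(1,b)(a,0)$, the representation on $H$ is the regular representation induced from a faithful representation of $A$. Hence (5.4) holds in every covariant representation of $(A,\tau)$.

Let $\omega$ be a $\tau$-invariant state, with GNS vector $\zeta_\omega$. Multiply the canonical implementation of $\tau_b$ by the character $\psi(-b)$. In the resulting covariant representation, $\zeta_\omega$ is an eigenvector of $P$ with eigenvalue $-1$. Taking adjoints in (5.4) gives
$$\bar\xi(1+P)\,\pi_\omega(x^*)\,\zeta_\omega=0\qquad\big(x\in A,\ \xi\in C_c(\mathbf k^\times)\big).$$
Since $\zeta_\omega$ is cyclic, $P=-1$ on the whole GNS space. The implementing unitaries are therefore scalars, and (M) holds.

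### Step 4. The examples

For $A=C_0(G)$, condition (M) concerns the subgroup $\{(1,b)\}$. It says that every probability measure on $G$ invariant under this subgroup is supported on its fixed points.

Let $\mathbf k=\mathbb R$ or $\mathbb C$, and let $G$ be a finite-dimensional real vector space. For fixed $b$, the real one-parameter group $s\mapsto(1,sb)$ acts as $e^{sN}$. Conjugation by $(2,0)$ shows that $N$ is similar to $2N$, so $N$ is nilpotent.

Each orbit $s\mapsto e^{sN}v$ is thus a polynomial. It is either constant or tends to infinity. Poincaré recurrence now gives (M).

Minkowski space is the space of Hermitian $2\times2$ matrices $m$, with the Lorentz action
$$(a,b)\cdot m=|a|^{-1}gmg^*,\qquad g=\begin{pmatrix}a&b\\0&1\end{pmatrix}.$$
By Theorem A, its Jordanian deformation is a braided C\*-quantum group.

Finally, let $\mathbf k$ be arbitrary and let $G=\mathbf k\times\mathbb T$. The formulas
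$$(1,b)\cdot(x,z)=(x,\psi(bx)z),\qquad (a,0)\cdot(x,z)=(x/a,z)$$
define a continuous action of $\Gamma$ by group automorphisms. The elements $(1,b)$ rotate the circle $\{1\}\times\mathbb T$ nontrivially and preserve its Haar measure. So (M) fails. ∎

By Theorem B, the last example also shows that the Jordanian cocycle is not regular.

## 6. Proof of Theorem D

In this section $\Gamma$ is abelian and $\Omega$ is a continuous cocycle on $\hat\Gamma$. Both $\Omega$ and $\Omega_{21}$ are regular, so $B$ and $\hat B$ are C\*-algebras.

Call a Banach-space-valued function *locally nuclear* if, near each point, it has an expansion
$$\sum_nf_n(\cdot)\,x_n,\qquad \sum_n\|f_n\|_\infty\|x_n\|<\infty,$$
with continuous scalar functions $f_n$. A smooth function on a finite-dimensional manifold is locally nuclear: cut it off in a chart and take its Fourier series. Local nuclearity is preserved by precomposition with continuous maps.

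**Proposition 6.1.** Let $t\in M(\hat A\otimes A)$ be invariant, and put $t_\gamma=(\hat\alpha_\gamma\otimes\mathrm{id})t$. Suppose that $\gamma\mapsto t_\gamma x$ is locally nuclear for a total set of $x\in\hat A\otimes A$. Then
$$t^\Omega(\hat B\otimes B)\subset\hat B\otimes B.$$

*Proof.* Let $Y'$ be the unitary $Y$ associated with $\Omega_{21}$. On $L\otimes L\otimes H\otimes H$, with legs numbered $1$ to $4$, put
$$\Theta(z)=Y'_{13}Y_{24}\,z_{34}\,Y_{24}^*Y_{13}'^*.$$
Slicing the first two legs gives $\operatorname{sl}\Theta(\hat A\otimes A)=\hat B\otimes B$. For invariant $s$, formula (2.2) gives
$$\Theta(s)=Z\,s^\Omega_{34}\,Z^*,\qquad Z=Y'_{13}Y_{23}^*. \tag{6.1}$$

We next diagonalize $Z$. Write $u_\gamma=\int\langle p,\gamma\rangle\,dP(p)$, and let $P_L$ be the corresponding spectral variable on $L$. Let $m_p$ be multiplication by $\langle p,\cdot\rangle$ on $L$. Then
$$Y=\int Y(p)\otimes dP(p),\qquad Y(p)=\Omega(P_L,p)\,m_p.$$
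Since $m_pf(P_L)m_p^*=f(P_L+p)$, the cocycle identity gives
$$Y(p)Y(q)=\Omega(p,q)\,Y(p+q),\qquad Y'(p)Y'(q)=\Omega(q,p)\,Y'(p+q).$$
Hence $p\mapsto Y'(p)\otimes Y(p)^*$ is an ordinary continuous unitary representation of $\hat\Gamma$.

Decompose $L\otimes L=\int_\Gamma^\oplus\mathcal H_\gamma\,d\mu(\gamma)$ so that this representation acts by the characters $\langle p,\gamma\rangle$. Then $Z=\int^\oplus1\otimes u_\gamma\,d\mu(\gamma)$. Put
$$T_\gamma=(u_\gamma\otimes1)\,t^\Omega\,(u_\gamma\otimes1)^*.$$
Because $\Gamma$ is abelian, each $t_\sigma$ is invariant and $(t_\sigma)^\Omega=T_\sigma$. By (6.1),
$$\Theta(t_{-\sigma})=\int^\oplus1\otimes T_{\gamma-\sigma}\,d\mu(\gamma).$$

Fix $x$ in the given total set, and fix $f\in C_c(\Gamma)$. A partition of unity gives a global expansion
$$f(\sigma)\,t_{-\sigma}x=\sum_nf_n(\sigma)\,x_n,\qquad x_n\in\hat A\otimes A,\qquad \sum_n\|f_n\|_\infty\|x_n\|<\infty.$$
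Apply $\Theta$ and evaluate on a vector $\Xi$. For each $\sigma$ and almost every $\gamma$,
$$f(\sigma)\,T_{\gamma-\sigma}\,(\Theta(x)\Xi)(\gamma)=\sum_nf_n(\sigma)\,(\Theta(x_n)\Xi)(\gamma). \tag{6.2}$$

For almost every $\gamma$, the series $\sum_n\|f_n\|_\infty\|(\Theta(x_n)\Xi)(\gamma)\|$ converges. For such $\gamma$, both sides of (6.2) are continuous in $\sigma$. Using a countable dense set of values $\sigma$, we conclude that for almost every $\gamma$, equation (6.2) holds for all $\sigma$.

We may therefore put $\sigma=\gamma$. Writing $M_f$ for the diagonal operator of $f$ on $L\otimes L$, we obtain
$$(M_f\otimes t^\Omega)\,\Theta(x)=\sum_n(M_{f_n}\otimes1)\,\Theta(x_n).$$
This series converges in norm, so its slices lie in $\hat B\otimes B$. As $f$ and $x$ vary, the slices of $(M_f\otimes1)\Theta(x)$ are total in $\hat B\otimes B$. The proposition follows. ∎

If the hypothesis of Proposition 6.1 holds for $t=W$ and $t=W^*$, then $F\in M(\hat B\otimes B)$. Since $W_\gamma=(\mathrm{id}\otimes\alpha_{-\gamma})W$, this pair of hypotheses holds for $\mathbb G$ exactly when it holds for the dual of $\mathbb G$. In cases (a) and (b), it therefore suffices to treat classical groups and compact quantum groups.

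**Case (a).** Let $\mathbb G=G$ be a locally compact group, with right regular representation $r$. Then $\hat A\otimes A=C_0(G,\hat A)$, and $W_\gamma$ is the function $s\mapsto r_{\gamma(s)}$.

The group $\mathcal G=G\rtimes\Gamma$, written multiplicatively, acts continuously and isometrically on the Banach space $\hat A$ by
$$s\cdot v=r_sv,\qquad \gamma\cdot v=\hat\alpha_\gamma(v).$$
For $v\in\hat A$ and $f\in C_c(G)$, we have
$$\big(W_\gamma(v\otimes f)\big)(s)=f(s)\,(\gamma s\gamma^{-1})\cdot v.$$

We use smooth vectors in the sense of Bruhat. Call $v$ *smooth* if there are an open subgroup $\mathcal G'\subset\mathcal G$ and a compact normal subgroup $N\subset\mathcal G'$ such that:

* $\Lambda=\mathcal G'/N$ is a Lie group;
* $N$ fixes $v$;
* the orbit map of $v$ is smooth on $\Lambda$.

The set of smooth vectors is $\mathcal G$-invariant. By the Gleason–Yamabe theorem [MZ], some open subgroup of $\mathcal G$ has arbitrarily small compact normal subgroups with Lie quotient. Averaging over such a subgroup, and then convolving with a smooth function on the quotient, shows that smooth vectors are dense.

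Fix a smooth $v$, a function $f\in C_c(G)$, and $\gamma_0\in\Gamma$. Choose $\mathcal G'$ and $N$ for the smooth vector $v'=\gamma_0^{-1}\cdot v$. The cosets of $G'=G\cap\mathcal G'$ are open and closed. Splitting $f$ into finitely many terms, we may assume that it is supported in one coset $s_0G'$.

For $\gamma$ in the open subgroup $\Gamma\cap\mathcal G'\cap s_0\mathcal G's_0^{-1}$ and for $s'\in G'$,
$$\big(W_{\gamma_0\gamma}(v\otimes f)\big)(s_0s')=f(s_0s')\;\gamma_0s_0\,(s_0^{-1}\gamma s_0)\,s'\,\gamma^{-1}\cdot v'.$$
As a function of $\gamma$, this is a composite of two maps. The first is the continuous map
$$\gamma\mapsto(s_0^{-1}\gamma s_0N,\ \gamma^{-1}N)\in\Lambda^2.$$
The second is
$$\Lambda^2\to C_0(G,\hat A),\qquad (l,l')\mapsto\big(s_0s'\mapsto f(s_0s')\,\gamma_0s_0\,l\,s'\,l'\cdot v'\big).$$
The second map is smooth, because $v'$ is smooth and $f$ has compact support. The composite is therefore locally nuclear. The same holds for $W^*$, by the substitution $s\mapsto s^{-1}$.

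**Case (b).** If $\mathbb G$ is compact, then $\hat A$ is a direct sum of matrix algebras. Let $p$ be a minimal central projection of $\hat A$. Distinct central projections are at distance $1$, so $p'=\hat\alpha_\gamma^{-1}(p)$ is locally constant in $\gamma$. For $\hat a\in p\hat A$ and $a\in A$,
$$W_\gamma^{\pm1}(\hat a\otimes a)=(\hat\alpha_\gamma\otimes\mathrm{id})\big(W^{\pm1}(p'\otimes a)\big)\,(\hat a\otimes1).$$
The element $W^{\pm1}(p'\otimes a)$ is a finite sum of elementary tensors in $p'\hat A\otimes A$. So the displayed function of $\gamma$ is continuous and locally takes values in a finite-dimensional space. It is therefore locally nuclear.

**Case (c).** If $\Gamma$ is discrete, every function on it is locally nuclear.

If $\Gamma$ is compact, choose $\Gamma$-invariant approximate units $(\hat e_i)$ of $\hat A$ and $(e_i)$ of $A$. The element $t=W^{\pm1}(\hat e_i\otimes e_i)$ of $\hat A\otimes A$ is invariant. It is a norm limit of finite sums of tensors $\hat a\otimes a$ whose factors are eigenvectors with opposite characters.

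Each such tensor satisfies the hypothesis of Proposition 6.1. Hence
$$t^\Omega=F^{\pm1}(\hat e_i\otimes e_i)$$
maps $\hat B\otimes B$ into itself.

Finally, $\Theta(\hat e_i\otimes e_i)=1\otimes1\otimes\hat e_i\otimes e_i$. Slicing shows that $(\hat e_i\otimes e_i)z\to z$ in norm for every $z\in\hat B\otimes B$. Thus $F^{\pm1}z\in\hat B\otimes B$. ∎
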